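# Eisenstein elements in every level and weight, and their exact denominators on Γ₀(N)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An Eisenstein element is a modular symbol over which every cusp form integrates to zero. We write these elements in terms of Manin symbols, and we decide when they are integral.

### Previous results

**Formulas.** In weight 2, explicit formulas were found by:

- Merel [Me2] for $\Gamma_0(p)$, and Banerjee [Ba] for $\Gamma_0(p^2)$;
- Banerjee–Krishnamoorthy [BK] for $\Gamma_0(pq)$, with $p,q$ distinct odd primes;
- Krishnamoorthy [Kr] for odd squarefree level;
- Banerjee–Merel [BM1] for $\Gamma(N)$ with $N$ odd.

The method of [BM1] needs an auxiliary level 2 structure and leaves even level open. The later paper [BM2] allows any subgroup of finite index, but its coefficients are limits of infinite series. In level one and higher weight, a period relation of Kohnen–Zagier [KZ] amounts to such a formula.

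**Denominators.** In weight 2, integrality on $\Gamma_0(N)$ is governed by Ligozat's criterion for eta quotients [Li]. In even weight $k\ge4$, Harder [Har] showed that the Eisenstein class of $\mathrm{SL}_2(\mathbb Z)$ has denominator equal to the numerator of $\zeta(1-k)$. Bekki–Sakamoto [BS] give a full proof. Beyond level one, the results I know are partial. For example, Kaiser treated $\Gamma_1(p)$ at primes not dividing $p(p-1)$; see [BS, §1.1], which also cites work of Mahnkopf.

**This paper.** Theorem A is one finite formula for all congruence subgroups and all weights $k\geq 2$. Theorem B, the main new result, is a Ligozat criterion in every even weight $k\ge4$, for every level and at every prime. It gives the exact denominators of the winding elements, and so extends Harder's theorem to all $\Gamma_0(N)$.

### Notation

Let $k\ge2$, $n=k-2$ and $e(t)=e^{2\pi it}$. Let $L=\mathbb Z[X,Y]_n$ be the homogeneous polynomials of degree $n$, and $V=L\otimes\mathbb Q$. Let $L^\flat=\bigoplus_j\mathbb Z\binom njX^{n-j}Y^j$, the lattice used in [BS].

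A matrix $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ acts by $gP=P(dX-bY,-cX+aY)$. Integer matrices preserve both lattices. Put
$$\delta(x,y)=(yX-xY)^n,\qquad E|g=\det(g)(c\tau+d)^{-k}E(g\tau),\qquad \omega_E=E(\tau)\delta(\tau,1)\,d\tau .$$
Then $g\delta(v)=\delta(gv)$ for column vectors $v$, and $g^*\omega_E=g\,\omega_{E|g}$. Let $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $U=TS$.

Let $\Gamma\subset \mathrm{SL}_2(\mathbb Z)$ be a congruence subgroup, with $-1\notin\Gamma$ if $k$ is odd. Let $\mathcal R$ represent $\pm\Gamma\backslash\mathrm{SL}_2(\mathbb Z)$. The $\mathbb Q$-space $\mathbb M$ of modular symbols $P\{\alpha,\alpha'\}$ of weight $k$ is spanned by the Manin symbols $[P,g]=(gP)\{g0,g\infty\}$. Those with $P\in L$ generate the lattice $\mathbb M_{\mathbb Z}$. The boundary map is $\partial(P\{\alpha,\alpha'\})=P\{\alpha'\}-P\{\alpha\}$.

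The **Eisenstein element** of an Eisenstein series $E$ on $\Gamma$ is the symbol $\mathcal E(E)\in\mathbb M\otimes\mathbb C$ that pairs to zero with all holomorphic and antiholomorphic cusp forms and satisfies
$$\partial\mathcal E(E)=\sum_{g\in\mathcal R}a_0(E|g)\,(gX^n)\{g\infty\}.$$
Here $a_0$ is the constant term. This symbol is unique, because the pairing is nondegenerate on $\ker\partial$ [Me1]. For even $k$, the coefficient of a cusp in the boundary is the width times the constant term, which we call the *residue*. For $k=2$, $\mathcal E(E)$ is the element studied in [BK], up to the orientation convention.

We write $[E]\in H^1(\Gamma,V_{\mathbb C})$ for the class of $\gamma\mapsto\int_{\tau_0}^{\gamma\tau_0}\omega_E$.

### The formula

Let $f:\mathbb Q^2\to\mathbb C$ be supported on a lattice and periodic under a lattice. With $M$ sufficiently divisible, put
$$\hat f(u)=M^{-2}\sum_{v\in\mathbb Q^2/M\mathbb Z^2}f(v)e(-u\cdot v),\qquad E_f=\frac{(k-1)!}{(-2\pi i)^k}\sum_{0\ne u\in\mathbb Q^2}\frac{\hat f(u)}{(u_1\tau+u_2)^k}.$$
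For $k=2$ we require $f(0)=0$ and use Hecke summation; then $E_f$ is holomorphic. A change of variables gives
$$E_f|g=E_{f\circ g}\qquad(g\in\mathrm{GL}_2^+(\mathbb Q)).\tag{1}$$

Functions on $\mathbb Z^2$ are extended by zero. If $\Gamma\supset\Gamma(N)$, then by Hecke's description of Eisenstein series and averaging, every Eisenstein series on $\Gamma$ is $E_f$ for a $\Gamma$-invariant function $f$ on $(\mathbb Z/N)^2$.

Let $\bar B_j$ be the periodic Bernoulli functions, with $\bar B_1(0)=0$, and put $b_j=-\bar B_{j+1}/(j+1)$. Define
$$R(s,t)=\sum_{j=0}^n(-1)^j\binom nj b_j(s)\,b_{n-j}(t)\,X^{n-j}Y^j,$$
$$K(s,t)=T^{-1}R(s+t,t)-TR(s-t,t)+2b_{n+1}(t)\int_{-1}^1(X-zY)^n\,dz .$$

**Theorem A.** *For every $N\ge1$, $k\ge2$, $\Gamma\supset\Gamma(N)$ and $f$ as above,*
$$\mathcal E(E_f)=\frac{N^{n}}6\sum_{g\in\mathcal R}\ \sum_{v\in(\mathbb Z/N)^2}f(gv)\,\big[K(v/N),\,g\big].$$

In weight 2 on $\Gamma_0(N)$, write $[c:d]$ for the Manin symbol with bottom row $(c,d)$. The following case replaces the main theorem of [BK].

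**Corollary 1.** *Let $N$ be arbitrary, $m\mid N$, and $E_m=\frac1{2\pi i}\frac d{d\tau}\log\frac{\Delta(m\tau)}{\Delta(\tau)}$. Then*
$$\mathcal E(E_m)=-2\sum_{(c:d)\in\mathbb P^1(\mathbb Z/N)}\kappa_m(c,d)\,[c:d],$$
*where*
$$\kappa_m(c,d)=\sum_{h\bmod m}\bar B_1\!\Big(\frac{hc}m\Big)\Big(\bar B_1\!\Big(\frac{h(d+c)}m\Big)-\bar B_1\!\Big(\frac{h(d-c)}m\Big)\Big)-\frac{\gcd(c,m)^2}{3m}.$$

### Integrality

For even $k$ put
$$\beta=-\frac{B_k}{2k},\qquad G=\beta+\sum_{m\ge1}\sigma_{k-1}(m)e(m\tau),\qquad G_d=d^{k-1}G(d\tau).$$

**Theorem B.** *Let $k\ge4$ be even, $N\ge1$, $\Gamma=\Gamma_0(N)$, and $E=\sum_{d\mid N}r_dG_d$ with $r_d\in\mathbb Q$. The following are equivalent.*

*(a) $\mathcal E(E)\in\mathbb M_{\mathbb Z}$.*

*(b) $[E]$ lies in the image of $H^1(\Gamma,L)$.*

*(c) These three conditions hold:*

- *(i) every $r_d$ is an integer;*
- *(ii) $\beta\sum_d r_d\,d^{k-1}$ and $\beta\sum_d r_d\,N/d$ are integers;*
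- *(iii) if $N\equiv4\pmod 8$, then $\sum_{d\equiv2\ (4)}r_d$ is even.*

*If $4\nmid N$ and $9\nmid N$, the same holds with $L^\flat$ in place of $L$ in (a) and (b).*

The case $N=1$ with $L^\flat$ is Harder's theorem. For squarefree $N$ the $G_d$ span all Eisenstein series. For other $N$, the series with nontrivial characters are covered by Theorem A but not by Theorem B.

Let $\pi$ be the projection onto $\ker\partial$ along the Eisenstein elements. Put $N_0=\prod_{p\mid N}p$ and $J(N)=\prod_{p\mid N}(p^k-1)$, and let
$$E^\infty=\sum_{t\mid N_0}\mu(t)\frac{N_0}tG_{N/t},\qquad E^0=\sum_{t\mid N_0}\mu(t)\Big(\frac{N_0}t\Big)^{k-1}G_t .$$
The *denominator* of a symbol is its order in $\mathbb M/\mathbb M_{\mathbb Z}$. We write $\operatorname{num}$ for the positive numerator of a rational number.

**Corollary 2 (winding elements).** *For even $k\ge4$ and every $N$,*
$$\pi(X^n\{0,\infty\})=X^n\{0,\infty\}-\frac{\mathcal E(E^\infty)}{\beta J(N)(N/N_0)^{k-1}},\qquad \pi(Y^n\{0,\infty\})=Y^n\{0,\infty\}+\frac{\mathcal E(E^0)}{\beta J(N)N/N_0}.$$
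*Their denominators are exactly*
$$\operatorname{num}\big(c_N\,\beta J(N)(N/N_0)^{k-1}\big)\quad\text{and}\quad\operatorname{num}\big(c_N\,\beta J(N)N/N_0\big),$$
*where $c_4=2$ and $c_N=1$ otherwise. For $k=2$ and $N>1$,*
$$\pi\{0,\infty\}=\{0,\infty\}+\frac{24N_0}{NJ(N)}\,\mathcal E(E^\infty-E^0).$$

**Corollary 3 (the cuspidal group in weight $k$).** *For squarefree $N$ and even $k\ge4$,*
$$\pi(\mathbb M_{\mathbb Z})/(\mathbb M_{\mathbb Z}\cap\ker\partial)\ \cong\ \bigoplus_{d\mid N}\mathbb Z/\operatorname{num}\big(\beta J(d)\big)\mathbb Z .$$

**Sources of the methods.** Theorem A combines two known tools: Haberland's Stokes argument [Hab], extended to subgroups and Eisenstein series in [PP], and the Bernoulli formulas for Eisenstein periods [St]. Theorem B uses Shintani's cone sums with the smoothing of Cassou-Noguès [CN]. It also uses the bounded denominator argument of Kubert–Lang [KL].

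## 2. Duality

A *family* is a collection $\lambda=(\lambda_g)_{g\in\mathrm{SL}_2(\mathbb Z)}$ in $V_{\mathbb C}$ with $\lambda_{\gamma g}=\lambda_g$ for $\gamma\in\Gamma$ and $\lambda_{-g}=(-1)^n\lambda_g$. The group $\mathrm{PSL}_2(\mathbb Z)$ acts on families by $(\gamma\lambda)_g=\gamma\lambda_{g\gamma}$.

Put $\mathbf m(\lambda)=\sum_{g\in\mathcal R}[\lambda_g,g]$. Manin's presentation [Me1] says that $\mathbf m$ is surjective, with kernel $\operatorname{im}(1+S)+\operatorname{im}(1+U+U^2)$.

Let $\sigma=e^{\pi i/3}$, which is fixed by $U$, and let $\sigma'=\sigma-1=S\sigma$. For an Eisenstein series $E$, put $\Omega(a,b)_g=\int_a^b\omega_{E|g}$. Then $\gamma\Omega(a,b)=\Omega(\gamma a,\gamma b)$. Write $\Omega=\Omega(\sigma',\sigma)$, so that $S\Omega=-\Omega$.

**Proposition 4.** *The element $\mathcal E(E)$ exists and equals $\frac12\mathbf m(\Omega)$.*

*Proof.* Boundary symbols satisfy $(gP)\{g\infty\}=P(1,0)\,(gX^n)\{g\infty\}$. Since $S\Omega=-\Omega$,
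$$\tfrac12\partial\,\mathbf m(\Omega)=\sum_{g\in\mathcal R}\Big(\int_{\sigma'}^{\sigma'+1}(E|g)\,d\tau\Big)(gX^n)\{g\infty\}.$$
Averaging over the substitutions $g\mapsto gT^j$ replaces each integral by $a_0(E|g)$. So the boundary is correct.

Let $\langle\,,\rangle$ be the invariant bilinear form with $\langle P,\delta(v)\rangle=P(v)$. For a cusp form $h$, let $\eta_g=\omega_{h|g}$ for all $g$, or its complex conjugate for all $g$. The symbol $[P,g]$ pairs with $h$, or with $\bar h$, to give $\langle P,\int_0^\infty\eta_g\rangle$.

Let $\mathcal T$ be the ideal triangle with vertices $0,1,\infty$. Then
$$\sum_{g\in\mathcal R}\int_{\mathcal T}\langle\omega_{E|g}\wedge\eta_g\rangle=3\int_{\Gamma\backslash\mathbb H}\langle\omega_E\wedge\eta_1\rangle=0 .$$
In the holomorphic case the integrand vanishes. In the other case the integral is a multiple of the Petersson product of $E$ and $h$.

Apply Stokes' theorem with the primitives $\Omega(\sigma,\tau)_g$. This is allowed because $\eta_g$ decays exponentially at the cusps. Since $U$ fixes $\sigma$ and permutes the sides of $\mathcal T$, the three sides contribute equally. Hence
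$$\sum_g\int_0^\infty\langle\Omega(\sigma,\tau)_g,\eta_g\rangle=0 .$$
Substituting $g\mapsto gS$ gives the same identity with $\sigma'$ in place of $\sigma$. Subtracting the two gives $\sum_g\langle\Omega_g,\int_0^\infty\eta_g\rangle=0$. ∎

**Lemma 5.** *Let $k$ be even and $-1\in\Gamma$. There is an isomorphism $\mathbb M\cong H^1(\Gamma/\pm1,V)$ whose complexification takes $\mathcal E(E)$ to $[E]$.*

*Let $\Lambda$ be $L$, $L^\flat$, or a localization of either. The span of the $[P,g]$ with $P\in\Lambda$ corresponds to the image of those classes in $H^1(\Gamma/\pm1,\Lambda)$ that vanish on every finite subgroup.*

*Proof.* The group $\mathrm{PSL}_2(\mathbb Z)$ is the free product $\langle S\rangle*\langle U\rangle$. So a family $\lambda$ defines a family-valued cocycle $z_\lambda$ by $z_\lambda(S)=(S-1)\lambda$ and $z_\lambda(U)=0$.

Over $\mathbb Q$ every class arises this way. The class of $z_\lambda$ is zero exactly when $\lambda$ is the sum of an $S$-invariant and a $U$-invariant family, that is, when $\mathbf m(\lambda)=0$. Shapiro's lemma gives the isomorphism. For $\lambda=\Omega/2$ we have $z_\lambda(\gamma)=\Omega(\sigma,\gamma\sigma)$, which corresponds to $[E]$.

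The $\Lambda$-valued families give exactly the $\Lambda$-valued classes that vanish on $\langle S\rangle$ and $\langle U\rangle$. Every finite subgroup is conjugate into one of these two. So Mackey's formula gives the last assertion. ∎

## 3. Proof of Theorem A

Let $L^*(E,s)$ be the continuation of $\int_0^\infty(E(it)-a_0(E))t^{s-1}dt$. The regularized integral of $\omega_E$ from $0$ to $\infty$ is
$$\rho(E)=\sum_{j=0}^n(-1)^j\binom nj\, i^{j+1}L^*(E,j+1)X^{n-j}Y^j .$$
It is the ordinary integral when $E$ has zero constant term at both ends.

**Lemma 6.** *If $f$ is real with period $M$, then, summing over $v=(x,y)\in\mathbb Q^2/M\mathbb Z^2$,*
$$a_0(E_f)=M^n\sum_vf(v)\,b_{n+1}(y/M),\qquad\operatorname{Re}\rho(E_f)=M^n\sum_vf(v)R(v/M).$$

*Proof.* For a function $\phi$ of one variable put
$$\mu_j(\phi)=M^j\sum_{t\bmod M}\phi(t)b_j(t/M),\qquad Z(\phi,s)=\sum_{t>0}\phi(t)t^{-s}.$$
If $\phi$ has parity $(-1)^j$, then $\mu_j(\phi)=0$. If it has parity $(-1)^{j+1}$, the values of the Hurwitz zeta function and the Fourier series of $\bar B_{j+1}$ give
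$$\mu_j(\phi)=Z(\phi,-j)=2\,j!\,(-2\pi i)^{-j-1}Z(\hat\phi,j+1).\tag{2}$$

By linearity take $f=f_1(x)f_2(y)$, with each factor real and either even or odd. We may assume $f$ has parity $(-1)^k$, since otherwise everything vanishes. The Lipschitz formula gives
$$E_f=\hat f_1(0)\mu_{k-1}(f_2)+2\sum_{m,u>0}m^{k-1}f_2(m)\hat f_1(u)\,e(mu\tau).\tag{3}$$
This proves the first identity. It also shows that
$$L^*(E_f,s)=2\Gamma(s)(2\pi)^{-s}Z(\hat f_1,s)Z(f_2,s-k+1).$$

If $f_1$ has parity $(-1)^{j+1}$, then (2) gives $i^{j+1}L^*(E_f,j+1)=\mu_j(f_1)\mu_{n-j}(f_2)$. Otherwise $i^j\hat f_1$ is real, so $i^{j+1}L^*(E_f,j+1)$ is purely imaginary, while $\mu_j(f_1)=0$. ∎

*Proof of Theorem A.* By linearity let $f$ be real, and put $E=E_f$ and $a_g=a_0(E|g)$. Define the families
$$I(\tau)_g=\int_{i\infty}^\tau\omega_{E|g-a_g}+a_g\int_0^\tau\delta(z,1)\,dz,\qquad \rho_g=\rho(E|g),\qquad \alpha^\pm_g=a_g\int_0^{\pm1}\delta(z,1)\,dz .$$
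They satisfy
$$S\cdot I(\tau)=I(S\tau)+\rho,\qquad T^{\pm1}\cdot I(\tau)=I(\tau\pm1)-\alpha^\pm .$$
The second identity is a change of variable. For the first, $S\cdot I(\tau)-I(S\tau)$ is constant, and its value at $\tau=i$ is found by splitting the Mellin integral at $t=1$. Applying $S$ twice shows that $S\rho=-\rho$.

Write $\equiv$ for congruence modulo $\ker\mathbf m$, and put $I_0=I(\sigma)$. Using $U=TS$ and $U^2=ST^{-1}$ in $\mathrm{PSL}_2(\mathbb Z)$, we get
$$\Omega=I_0-SI_0+\rho\equiv2I_0+\rho,\qquad UI_0=I_0-\alpha^++T\rho,\qquad U^2I_0\equiv I_0+\rho+\alpha^- .$$
The three-term relation, applied to $I_0$ and to $\rho$, gives
$$3I_0\equiv \alpha^+-\alpha^--T\rho-\rho,\qquad \rho\equiv T\rho+T^{-1}\rho .$$
Therefore Proposition 4 yields
$$\mathcal E(E)=\tfrac16\,\mathbf m\big(T^{-1}\rho-T\rho+2(\alpha^+-\alpha^-)\big).$$

The boundary of $\mathcal E(E)$ is real, so $\mathcal E(E)$ is real by uniqueness. We may thus replace $\rho$ by its real part. By (1) and Lemma 6,
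$$\operatorname{Re}(T^{\mp1}\rho)_g=N^n\sum_vf(gv)\,T^{\mp1}R(T^{\pm1}v/N).$$
Together with the formula for $a_g$ in Lemma 6, this is the theorem. ∎

In particular, $\mathcal E(E_f)$ is rational when $f$ is. For even $k$, so is $[E_f]$, by Lemma 5.

Let $\mathbf 1_d$ be the characteristic function of $\mathbb Z\times d\mathbb Z$. By (3),
$$\sum r_dG_d=\tfrac12E_f\quad\text{for } f=\sum r_d\mathbf 1_d,$$
where $\sum r_d=0$ if $k=2$.

*Proof of Corollary 1.* We have $E_m=-12E_{\mathbf 1_m-\mathbf 1_1}$ and
$$K(s,t)=\bar B_1(t)\big(\bar B_1(s+t)-\bar B_1(s-t)\big)-2\bar B_2(t).$$
By the distribution relations, the inner sum of Theorem A for $\mathbf 1_m$ can be computed modulo $m$. It then runs over $v=h(d,-c)$ with $h\bmod m$, and equals $\kappa_m(c,d)$. The constant $\kappa_1$ contributes nothing, because $\sum[c:d]=0$. ∎

## 4. Periods as sums over cones

From now on $k$ is even. For a root of unity $\xi\ne1$, the Abel sum of $\sum_{m\ge0}\xi^mm^j$ is
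$$s_j(\xi)=\Big(\xi\frac d{d\xi}\Big)^j\frac1{1-\xi}\in(1-\xi)^{-j-1}\mathbb Z[\xi].\tag{4}$$
The Abel sum over all $m\in\mathbb Z$ is zero. In particular $s_j(\xi^{-1})=-s_j(\xi)$ for even $j>0$.

Let $v_1,v_2\in\mathbb Z^2$ be primitive with $\det(v_1,v_2)>0$, and let $C$ be the closed cone they span. Call a character of $\mathbb Z^2$ *admissible* if it has finite order and is nontrivial on both $v_1$ and $v_2$. Write $\sum_C$ for the Abel sum over $C\cap\mathbb Z^2$.

Let $\chi$ be admissible, and let $w_i$ be positive integer multiples of $v_i$ with $\xi_i=\chi(w_i)\ne1$. Suppose $Q$ is polynomial on each coset of $\mathbb Zw_1+\mathbb Zw_2$. Then
$$\sum_C\chi Q=\sum_{u\in\Pi}\chi(u)\sum_{m_1,m_2\ge0}\xi_1^{m_1}\xi_2^{m_2}\,Q(u+m_1w_1+m_2w_2).\tag{5}$$
Here $\Pi=\mathbb Z^2\cap([0,1)w_1+[0,1)w_2)$, and the inner sum is evaluated by (4).

**Lemma 7.** *Let $f$ be a real even function that is a linear combination of admissible characters, with $f(0)=0$ if $k=2$. Let $g$ be the matrix with columns $v_1,v_2$. Then $E_f$ has zero constant term at $g0$ and $g\infty$, and*
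$$\operatorname{Re}\int_{g0}^{g\infty}\omega_{E_f}=\sum_Cf\delta .$$

*Proof.* For admissible $\chi$, the function $\chi\circ g$ is a linear combination of products $\phi_1(x)\phi_2(y)$. Each factor $\phi$ is supported on some $s+\mathbb Z$ with $0\le s<1$, and $\phi(s+m)=\xi^m$ with $\xi\ne1$. These factors have mean zero, so the constant terms vanish by Lemma 6.

The generating series of the Bernoulli polynomials gives
$$\sum_j\mu_j(\phi)\frac{t^j}{j!}=\frac{e^{st}}{1-\xi e^t}-\begin{cases}1/2&s=0,\\0&s\ne0.\end{cases}$$
Hence
$$g\Big(M^n\sum_v\chi(gv)R(v/M)\Big)={\sum_C}'\chi\delta ,\tag{6}$$
where the prime gives weight $1/2$ to the boundary rays and $1/4$ to the origin. By (1) and Lemma 6, the real part of the integral is $\sum'_Cf\delta$.

Finally, $f\delta$ is even, vanishes at $0$, and has Abel sum zero on each line $\mathbb Zv_i$. So its sum on each boundary ray is zero, and the prime can be dropped. ∎

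For a prime $\ell$ put $H_\ell=\ell G_\ell-G$. This is $\frac12E_f$ for $f(x,y)=\sum_\zeta\zeta^y$, where $\zeta$ runs over the nontrivial $\ell$-th roots of unity. Its class on $\Gamma_0(\ell)$ is represented by the $V$-valued cocycle
$$z_\ell(\gamma)=\operatorname{Re}\int_0^{\gamma0}\omega_{H_\ell}.$$
Let $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. If $b=0$, then $z_\ell(\gamma)=0$. Otherwise we replace $\gamma$ by $\pm\gamma$ so that $b>0$, and let $C_\gamma$ be the cone on $v_1=(b,d)$ and $v_2=(0,1)$. Then
$$z_\ell(\gamma)=\frac12\sum_\zeta\sum_{C_\gamma}\zeta^y\delta .\tag{7}$$

## 5. Conditions (i) and (ii) are necessary

In §§5–7, $k\ge4$. Conditions (a) and (b) can be checked one prime at a time. Fix a prime $p$, put $O=\mathbb Z_{(p)}$, and let $\Lambda$ be $L\otimes O$ or $L^\flat\otimes O$.

Let $\varepsilon(E)$ be the image of $[E]$ in $H^1(\Gamma_0(N),V/\Lambda)$. It vanishes exactly when $[E]$ comes from $H^1(\Gamma_0(N),\Lambda)$.

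For an integer matrix $W$ of positive determinant, send a cocycle $z$ to $\gamma\mapsto Wz(W^{-1}\gamma W)$. This operation is defined for coefficients in $\Lambda$, $V$ and $V/\Lambda$, and it takes $[E_f]$ to $[E_{f\circ W^{-1}}]$. For $W=\operatorname{diag}(1,d)$ call it $\iota_d$. It raises the level by a factor $d$, and $\iota_dG_m=G_{dm}$. We omit restriction maps from the notation.

**Proposition 8.** *If $E=\sum_{d\mid N} r_dG_d$ and $\varepsilon(E)=0$, then all $r_d$ and both numbers in (ii) lie in $O$.*

*Proof.* Let $z$ be any cocycle representing $[E]$. The coefficient of $X^n$ in $z(T)$ is $a_0(E)$. The coefficient of $Y^n$ in $z(ST^NS^{-1})$ is $Na_0(E|S)$. These are the two numbers in (ii), so they lie in $O$.

Suppose some $r_d\notin O$. After multiplying $E$ by an integer, we may assume that the numbers $pr_d$ are integers, not all divisible by $p$.

*Step 1: smoothing.* Choose a prime $\ell>2pN$. Then $2p(\ell\iota_\ell-1)E=E_f$, where
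$$f(x,y)=c(y)\sum_\zeta\zeta^y,\qquad c(y)=\sum_{d\mid\gcd(y,N)}pr_d .$$
The cocycle $\gamma\mapsto\operatorname{Re}\int_0^{\gamma0}\omega_{E_f}$ differs from a $2p\Lambda$-valued cocycle by the coboundary of an element of $V$. That coboundary has values in $2p\Lambda$ on $\Gamma(M)$, for a suitable multiple $M$ of $pN\ell$. Taking the coefficient of $Y^n$ in Lemma 7 gives
$$\sum_{C_\gamma}f(x,y)\,x^n\in2pO\qquad(\gamma\in\pm\Gamma(M),\ b>0).$$

*Step 2: reduction to weight 2.* Let $\phi(x)$ be the least nonnegative residue of $x^n$ modulo $p$. It is even, with $\phi(0)=0$ and $\phi(1)=1$. On a progression $x=x_0+2pm$, the function $x^n-\phi(x)$ is a polynomial in $m$ with coefficients in $2pO$. For $p=2$ this holds because $n$ is even and positive.

Apply (5) with $\chi=\zeta^y$, $w_i=2pNv_i$ and $Q=c(y)(x^n-\phi(x))$. Since $1-\xi_i$ is a unit of $O[\zeta]$, we conclude that $\sum_{C_\gamma}f\phi\in2pO$.

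Let $F$ be the *weight 2* Eisenstein series attached to $f\phi$. Its periods are rational, so by Lemma 7 its periods on $\Gamma(M)$ lie in $2pO$. As $\Gamma(M)$ is finitely generated, there is an integer $t$ prime to $p$ such that $tF/2p$ has integral periods.

*Step 3: bounded denominators.* It follows that $\exp\big(2\pi i\int\frac t{2p}F\,d\tau\big)$ is a modular function on $\Gamma(M)$ with no poles in $\mathbb H$. By (3), up to a constant and a power of $q=e(\tau)$, it equals
$$\Psi=\prod_{m\ge1}\ \prod_{j\bmod p}\big(1-e(-j/p)\,q^{m/p}\big)^{-t f(0,m)\phi(j)/p}.$$

Spaces of cusp forms on $\Gamma_1(M^2)$ of weight at least 2 have bases with integer coefficients [Sh, Theorem 3.52]. Multiply our function by a power of $\Delta$ and replace $\tau$ by $M\tau$. We see that the coefficients of $\Psi$, which lie in $\mathbb Q(e(1/p))$, have bounded denominators. The series $\Psi^p$ has integral coefficients. By Gauss's lemma, $\Psi$ is integral at the prime above $p$.

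Let $m_0$ be the least $d$ with $p\nmid pr_d$. The factors with $m<m_0$ have integer exponents, so removing them preserves integrality. In the remaining product, the coefficient of $q^{m_0/p}$ is
$$\pm\frac{t\,c(m_0)}p\sum_{j=1}^{p-1}\phi(j)\,e(-j/p).$$
The roots of unity in this sum form a $\mathbb Z$-basis of $\mathbb Z[e(1/p)]$. Since $\phi(1)=1$ and $p\nmid t\,c(m_0)$, the coefficient is not integral at $p$. This is a contradiction. ∎

## 6. Relations among the obstruction classes

Let $w$ be the denominator of $\beta$. By von Staudt's theorems, $v_p(w)=1+v_p(2k)$ if $p-1\mid k$, and $v_p(w)=0$ otherwise. Equivalently,
$$v_p(w)=\min_{\ell\ne p\text{ prime}}v_p(\ell^k-1).\tag{8}$$
Put $\varepsilon=\varepsilon(G)\in H^1(\mathrm{SL}_2(\mathbb Z),V/\Lambda)$.

**Lemma 9.** *If $p\nmid d$, then $\iota_d\varepsilon=d^{-1}\varepsilon$ on $\Gamma_0(d)$.*

*Proof.* It suffices to show that $\varepsilon(H_\ell)=0$ for primes $\ell\ne p$. For odd $p$, formulas (4), (5) and (7) show that $z_\ell$ has values in $\Lambda$.

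Let $p=2$. Choose a set $\mathcal H$ containing one root from each pair $\{\zeta,\zeta^{-1}\}$. Since $R(-v)=R(v)$, formula (6) shows that $\sum'_{C_\gamma}\zeta^y\delta$ is unchanged when $\zeta$ is inverted. Hence, modulo $\Lambda\otimes O[\zeta]$,
$$z_\ell(\gamma)=\sum_{\zeta\in\mathcal H}{\sum_{C_\gamma}}'\zeta^y\delta\equiv-x_d\,\delta(b,d)-x_1\,\delta(0,1),\qquad x_d=\frac12\sum_{\zeta\in\mathcal H}s_n(\zeta^d).$$
Because $s_n(\zeta^{-1})=-s_n(\zeta)\in O[\zeta]$, we have $x_d\equiv x_1\equiv-x_1$ modulo $O[\zeta]$. So $z_\ell(\gamma)\equiv x_1(\gamma-1)\delta(0,1)$.

Choose an $O$-linear retraction $O[\zeta]\to O$, extend it to $\mathbb Q(\zeta)$, and apply it to this congruence. It shows that $z_\ell$ is a coboundary modulo $\Lambda$. ∎

**Lemma 10.** *$w\varepsilon=0$.*

*Proof.* Let $\ell\ne p$ be prime. The matrix $W=\begin{pmatrix}0&-1\\\ell&0\end{pmatrix}$ normalizes $\Gamma_0(\ell)$. It maps $\mathbb Z^2$ to $\mathbb Z\times\ell\mathbb Z$, and the latter to $\ell\mathbb Z^2$. By (1), scaling a lattice by $\ell$ multiplies the series of its characteristic function by $\ell^n$.

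So $W$ takes $[H_\ell]$ to $[\ell^{k-1}G-G_\ell]$. With Lemma 9 this gives $(\ell^k-1)\varepsilon=0$ on $\Gamma_0(\ell)$.

Represent $(\ell^k-1)\varepsilon$ by a cocycle $z$ on $\mathrm{SL}_2(\mathbb Z)$ that vanishes on $\Gamma_0(\ell)$. Let $\gamma=\begin{pmatrix}1&0\\1&1\end{pmatrix}$, and choose $r$ with $p^rz(\gamma)=0$. The element $\gamma^{p^r}$ acts trivially on $p^{-r}\Lambda/\Lambda$, so
$$z(\gamma^{p^{2r}})=p^rz(\gamma^{p^r})=0.$$
The zero set of $z$ is therefore a subgroup strictly containing the maximal subgroup $\Gamma_0(\ell)$. Hence $z=0$. Now use (8). ∎

When $p^2\mid N$ we need one more relation. Put
$$\eta=(\iota_p-p^{k-1})(p\iota_p-1)\varepsilon\in H^1(\Gamma_0(p^2),V/\Lambda).$$
It is represented by $\iota_pz_p-p^{k-1}z_p$.

**Lemma 11.** *We have $\eta=0$ if $p\ge5$. The same holds if $p=3$ and $\Lambda=L\otimes O$.*

*Proof.* Since $v_p(w)\le k-1$, Lemma 10 disposes of $p^{k-1}z_p$.

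To compute $\iota_pz_p(\gamma)$ for $b>0$, use (5) and (7) with $w_1=(pb,d)$ and $w_2=(0,1)$. For $u=(x,y)\in\Pi$, expand
$$\delta\big((x,py)+pm_1(b,d)+pm_2(0,1)\big)=\sum_{i,j}P_{ij}(u)(pm_1)^i(pm_2)^j,\qquad P_{ij}(u)\in L^\flat .$$
With $\zeta=e(1/p)$, this gives
$$\iota_pz_p(\gamma)=\frac12\sum_{u,i,j}P_{ij}(u)\operatorname{Tr}_{\mathbb Q(\zeta)/\mathbb Q}\big(\zeta^yp^{i+j}s_i(\zeta^d)s_j(\zeta)\big).$$

By (4), the argument of the trace has $(1-\zeta)$-adic valuation at least $(p-2)(i+j)-2$. The different of $\mathbb Q(\zeta)$ is $(1-\zeta)^{p-2}$. So every trace is integral, except possibly when $p=3$ and $i=j=0$.

In that case the trace is congruent modulo $\mathbb Z$ to $\operatorname{Tr}\big((1-\zeta^d)^{-1}(1-\zeta)^{-1}\big)\equiv d/3$. Also $P_{00}(u)\equiv x^nY^n\pmod 3$, and $x$ takes each value $0,\dots,3b-1$ once. Hence
$$\iota_3z_3(\gamma)\equiv\frac{bd}3Y^n\pmod\Lambda .$$
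On $\Gamma_0(9)$ this is the coboundary of $-XY^{n-1}/3$ modulo $L\otimes O$. ∎

**Lemma 12.** *Let $p=2$ and $\Lambda=L\otimes O$. Then $\eta$ is represented by*
$$\theta\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac c8\,X(X+Y)Y^{n-2}.$$
*Moreover $\iota_2\eta=0$. If $4\mid N$, then $\eta$ vanishes on $\Gamma_0(N)$ if and only if $8\mid N$.*

*Proof.* The map $\gamma\mapsto c/4\bmod2$ is a homomorphism on $\Gamma_0(4)$, and $X(X+Y)Y^{n-2}$ is invariant modulo 2. So $\theta$ is a cocycle.

The group $\Gamma_0(4)$ is generated by $-1$, $T$ and $T'=\begin{pmatrix}1&0\\4&1\end{pmatrix}$. The cocycle $\psi=\iota_2z_2-2^{k-1}z_2$ vanishes on $-1$ and $T'$.

*Step 1: the value $\psi(T)$.* Put $A=X-Y$ and $B=X$. Let $\{F\}_n$ denote $n!$ times the degree $n$ part of a power series $F$. In (5), we have $\Pi=\{0\}$ for $C_T$ and $\Pi=\{0,(1,1)\}$ for $C_{T^2}$. Thus
$$2^{k-1}z_2(T)=\Big\{\frac1{(1+e^{2A})(1+e^{2B})}\Big\}_n,\qquad \iota_2z_2(T)=\frac12\Big\{\frac{1-e^{A+B}}{(1+e^{2A})(1+e^{2B})}\Big\}_n .$$
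Since $n$ is even and positive, it follows that
$$\psi(T)=-\tfrac18\{\tanh A\tanh B+\operatorname{sech}A\operatorname{sech}B\}_n .$$
For $n=2$ this is $Y^2/8$.

Let $n\ge4$. Write $\tanh x=\sum t_hx^h/h!$ and $\operatorname{sech}x=\sum u_hx^h/h!$. For odd $h$ we have $t_h=2^{h+1}(2^{h+1}-1)B_{h+1}/(h+1)$. So $t_1=1$, $t_3=-2$, and $8\mid t_h$ for $h\ge5$. Since $\binom41t_1t_3=-8$ and $\binom63t_3^2=80$, we get $\{\tanh A\tanh B\}_n\equiv0\pmod8$.

From $\operatorname{sech}x=e^x(1-\tanh x)$ we get, for even $h$,
$$u_h\equiv1-h+2\tbinom h3\equiv1-h\pmod8 .$$
For even $h$, the integer $\binom nhh(n-h)=n(n-1)\binom{n-2}{h-1}$ is divisible in $O$ by $n(n-2)$, hence by 8. Therefore, modulo 8,
$$\{\operatorname{sech}A\operatorname{sech}B\}_n\equiv(1-n)\frac{(2X-Y)^n+Y^n}2\equiv(1-n)\big(Y^n+nX(X-Y)Y^{n-2}\big).$$
So
$$\psi(T)\equiv\frac{Y^n}8+\frac{n-2}8Y^n+\frac{n(n-1)}8X(X-Y)Y^{n-2}\pmod\Lambda.$$

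*Step 2: removing coboundaries.* The matrix $T'$ acts trivially on $\frac14\Lambda/\Lambda$. For $n\ge4$ we have
$$(T-1)XY^{n-1}=-Y^n,\qquad(T-1)(X^3-XY^2)Y^{n-3}=-3X(X-Y)Y^{n-2}.$$
Changing $\psi$ by a coboundary from $\frac14\Lambda$, we may thus assume, for all even $n\ge2$, that $\psi(T)\equiv Y^n/8$ and $\psi(T')\equiv0$.

Now add the coboundary of $XY^{n-1}/8+Y^n/(8n)$. The value at $T$ becomes $0$. Since $T'P=P(X,Y-4X)$, the value at $T'$ becomes $\frac12X^2Y^{n-2}+\frac12XY^{n-1}$ modulo $\Lambda$. These are the values of $\theta$, so $\theta$ represents $\eta$.

*Step 3: vanishing and nonvanishing.* On $\Gamma_0(8)$, both $\theta$ and $\iota_2\theta=\frac c8X(2X+Y)Y^{n-2}$ are zero modulo $\Lambda$.

Let $N\equiv4\pmod 8$, and suppose that $\theta(\gamma)\equiv\gamma P-P$ on $\Gamma_0(N)$ for some $P\in V$. Both sides depend only on $\gamma$ modulo a power of 2. By strong approximation, the congruence holds for every $\gamma\in\mathrm{SL}_2(O)$ with $4\mid c$.

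Let $P_0$ be the coefficient of $Y^n$ in $P$. Taking $\gamma=\operatorname{diag}(3,1/3)$ gives $(3^n-1)P_0\in O$. As $v_2(3^n-1)=v_2(4n)$, this says $4nP_0\in O$. Taking $\gamma=T'$ and comparing coefficients of $XY^{n-1}$ gives $-4nP_0\equiv\frac12\pmod O$. This is a contradiction. ∎

## 7. Proof of Theorem B

**(b) ⇔ (c).** Fix $p$. By Proposition 8 we may assume that all $r_d$ and both numbers in (ii) lie in $O$. We must show that $\varepsilon(E)\ne0$ exactly when $p=2$ and (iii) fails.

Let $\nu=v_p(N)$, and write $d'$ for the prime-to-$p$ part of $d$. Put
$$\Phi(t)=\sum_{d\mid N}\frac{r_d}{d'}\,t^{v_p(d)}\in O[t].$$
By Lemma 9, $\varepsilon(E)=\Phi(\iota_p)\varepsilon$. By (8), $(d')^k\equiv1\pmod{wO}$. So condition (ii) at $p$ says
$$\Phi(p^{k-1})\equiv p^\nu\Phi(1/p)\equiv0\pmod{wO}.\tag{9}$$

If $\nu=0$, then $\Phi\in wO$, and $\varepsilon(E)=0$ by Lemma 10.

Let $\nu\ge1$. Since $(t-p^{k-1})(pt-1)\equiv-t\pmod p$, Nakayama's lemma lets us write
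$$\Phi(t)=(t-p^{k-1})(pt-1)Q(t)+h_0+h_1t^\nu ,$$
with $h_0,h_1\in O$ and $Q\in O[t]$ of degree at most $\nu-2$. Here $Q=0$ if $\nu=1$.

By (9), both $h_0+p^{\nu(k-1)}h_1$ and $p^\nu h_0+h_1$ lie in $wO$. This system has unit determinant, so $h_0,h_1\in wO$. Lemma 10 now gives
$$\varepsilon(E)=Q(\iota_p)\,\eta .$$

This is zero if $\nu=1$. By Lemma 11 it is also zero if $p$ is odd. If $p=2$ and $\nu\ge2$, Lemma 12 shows that it equals $Q(0)\eta$, which is nonzero exactly when $\nu=2$ and $Q(0)$ is odd. Comparing coefficients of $t$ gives
$$Q(0)\equiv\sum_{d\equiv2\ (4)}r_d\pmod2 .$$
This proves (b) ⇔ (c). We needed $L$ rather than $L^\flat$ only when $p\le3$ and $p^2\mid N$.

**(a) ⇔ (b).** Lemma 5 gives (a) ⇒ (b). Assume (b) and fix $p$. We show that $\mathcal E(E)$ is $p$-integral.

*Case 1: $p\ge5$ or $p^2\mid N$.* The group $\Gamma_0(N)/\pm1$ has no element of order $p$. So $H^1$ of each finite subgroup with coefficients in $\Lambda$ is zero, and Lemma 5 applies.

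*Case 2: $p\nmid N$.* By Case 1, $\mathcal E(\iota_{p^2}E)$ is $p$-integral on $\Gamma_0(Np^2)$. By Proposition 4, its image at level $N$ is $\mathcal E(\operatorname{Tr}\iota_{p^2}E)$, where $\operatorname{Tr}$ is the trace of modular forms. This image is again $p$-integral.

Put $\mathcal L=\mathbb Z\times d\mathbb Z$. The trace of $\mathbf 1_{p^2d}$ is the sum of the characteristic functions of the $p^2+p$ sublattices of $\mathcal L$ with cyclic quotient of order $p^2$. Counting those that contain a given vector, this sum is
$$\mathbf 1_{\mathcal L}+(p-1)\mathbf 1_{p\mathcal L}+p^2\mathbf 1_{p^2\mathcal L}.$$
Hence $\operatorname{Tr}\iota_{p^2}E=\big(1+(p-1)p^n+p^{2n+2}\big)E$. The factor is a unit of $O$, so $\mathcal E(E)$ is $p$-integral.

*Case 3: $v_p(N)=1$.* Write $E=E'+\iota_pE''$, with $E'$ and $E''$ of level $N/p$. In the notation above, $\varepsilon(E')=h_0\varepsilon=0$ and $\varepsilon(E'')=h_1\varepsilon=0$. By Case 2, both classes satisfy the condition of Lemma 5. That condition is preserved by restriction, by $\iota_p$ and by sums. ∎

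## 8. Proofs of Corollaries 2 and 3

The constant term of $G_d$ at a cusp with denominator $c$ is $\beta\gcd(c,d)^k/d$. For $k=2$ this formula applies to combinations with $\sum r_d=0$.

*Proof of Corollary 2.* The constant terms of $E^\infty$ and $E^0$ factor over the primes dividing $N$. One reads off the following.

- The only nonzero residue of $E^\infty$ is $\beta J(N)(N/N_0)^{k-1}$, at $\infty$.
- The only nonzero residue of $E^0$ is $\beta J(N)N/N_0$, at $0$.

For $n>0$ we have $\partial(X^n\{0,\infty\})=X^n\{\infty\}$ and $\partial(Y^n\{0,\infty\})=-Y^n\{0\}$. This gives the two formulas. For $k=2$ the coefficients of $E^\infty-E^0$ sum to zero and $\beta=-1/24$, which gives the last formula.

Each of $E^\infty$ and $E^0$ has integer coefficients $r_d$, one of which is $\pm1$. If $N\equiv4\pmod8$, the sums in (iii) are
$$-\prod_{2<p\mid N}(p-1)\qquad\text{and}\qquad-\prod_{2<p\mid N}(p^{k-1}-1).$$
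They are odd only when $N=4$.

Let $E$ be either series and $r$ its nonzero residue. By Theorem B, for $m\in\mathbb Z$ the symbol $m\,\mathcal E(E)/r$ is integral exactly when $m/r\in c_N\mathbb Z$. The least such $m>0$ is $\operatorname{num}(c_Nr)$. ∎

*Proof of Corollary 3.* We have $\partial[X^n,g]=(gX^n)\{g\infty\}$, so $\partial\mathbb M_{\mathbb Z}=\mathbb Z^{\text{cusps}}$. The group in question is therefore the quotient of $\mathbb Z^{\text{cusps}}$ by the boundaries of the integral Eisenstein elements.

The residue of $G_d$ at the cusp $1/c$, for $c\mid N$, is $\beta(N/c)\gcd(c,d)^k/d$. So the residue matrix is $\beta\mathcal A$, where
$$\mathcal A=\bigotimes_{p\mid N}\begin{pmatrix}p&1\\1&p^{k-1}\end{pmatrix}.$$
By Theorem B, the boundaries of the integral Eisenstein elements form the lattice $\mathbb Z^{\text{cusps}}\cap\beta\mathcal A\,\mathbb Z^{\{d\mid N\}}$.

Each tensor factor has Smith form $\operatorname{diag}(1,p^k-1)$. So in suitable integral bases $\mathcal A=\operatorname{diag}(J(d))_{d\mid N}$. Finally, $\mathbb Z\cap\beta J(d)\mathbb Z=\operatorname{num}(\beta J(d))\,\mathbb Z$. ∎
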